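\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{exam}{Example}
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\sA}{{\cal A}}
\newcommand{\sG}{{\cal G}}
\newcommand{\sH}{{\cal H}}
\newcommand{\sJ}{{\cal J}}
\newcommand{\sN}{{\cal N}}
\newcommand{\sO}{{\cal O}}
\newcommand{\sP}{{\cal P}}
\newcommand{\sR}{{\cal R}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Counting modular cyclic codes of arbitrary length}\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

Calderbank and Sloane counted the cyclic codes of length $n$ over the integers
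modulo $p^a$, and showed that all of them are principal, on the assumption that
the prime $p$ does not divide $n$. This paper treats all lengths. Let $D$ be the
sum of those numbers $n/p^j$, $1\le j\le a/2$, that are integers. For every fixed
$p$ and $a$ there are $p^{D+O(n/\log n)}$ principal cyclic codes. The number of
all cyclic codes obeys the same formula if and only if $a\le 8$, $a=10$ or $a=12$.
For every other $a$ it is exponentially larger once $n$ is divisible by a high
enough power of $p$, and we give upper and lower bounds for the excess.

\section{Introduction}

How many cyclic codes of length $n$ are there over $\ZZ_{p^a}=\ZZ/p^a\ZZ$? How
many of them have a single generator? If $p\nmid n$, both questions are settled
by Theorems~5 and~6 of Calderbank and Sloane \cite{CS} and their corollary: the ring
\[
\sR=\ZZ_{p^a}[X]/(X^n-1)
\]
has $(a+1)^A$ ideals, all principal, where $A$ is the number of distinct
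irreducible factors of $X^n-1$ modulo $p$. We ask what happens when no condition
is placed on $n$.

Write $n=p^kn_0$ with $p\nmid n_0$, and put
\[
m=\lfloor a/2\rfloor,\qquad D_a(n)=\sum_{j=1}^{\min(k,m)}\frac n{p^j}.
\]
Let $\sN_a(n)$ be the number of ideals of $\sR$, and $\sP_a(n)$ the number of
principal ideals. Theorem~\ref{Tall}, our main result, says that the formula
\begin{equation}\label{main}
\log_p\sN_a(n)=D_a(n)+O\bigl(A(k+1)\bigr)
\end{equation}
is valid for all $n$ {\em if and only if $a\le8$, $a=10$ or $a=12$}. The list
is the same for every prime. The error term is always $O(n/\log n)$, and is
$O(\log n)$ when $n$ is a power of $p$. For $a=9$, $a=11$ and all $a\ge13$, the
left side exceeds $D_a(n)$ by at least a constant times $n$ as soon as $k$ is large
enough. Apart from the error term, this excess is never more than
$n/(p^{m+1}(p-1))$.

Theorem~\ref{Tprin} says that $\sP_a(n)$ satisfies \eqref{main} for every $a$.
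So the same list tells us for which moduli the principal codes remain numerous
enough to account for the growth of $\sN_a(n)$.

The results of \cite{CS} were carried over to finite chain rings in \cite{NS}.
For $p\mid n$ and $a\ge2$ there are nonprincipal codes, and generating sets are
described in \cite{DP}, \cite{Sa}. The codes have been counted exactly over
$\ZZ_4$ (\cite{AO}, \cite{Bl}, \cite{DL}), in characteristic $p^2$ by Kiah, Leung
and Ling \cite{KLL}, and in characteristic $p^3$ by Kim and Lee \cite{KL}. These
are the results closest to ours. We know of no published determination of the
rate of growth for any $a\ge4$. Our formulae are asymptotic, and for the
exceptional values of $a$ we do not find the exact rate.

The main tool is the descent of Section~3, which removes a factor $p$ from the
length and a factor $p^2$ from the modulus at the price of introducing a random
ideal. For even $a$, Section~4 converts what is left into a question about paths
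in a small graph. Section~5 constructs the exceptional families, and Section~6
assembles the results.

\section{Codes and ideals}

The ring $\sR$ is the group ring of the product of two cyclic groups, of orders
$n_0$ and $p^k$. The group ring of the first is a product of $A$ Galois rings
\cite{CS}. Hence $\sR$ is a product of $A$ local rings of the form
\begin{equation}\label{block}
S/(p^a,\omega_k),\qquad S=V[[T]],\qquad \omega_k=(1+T)^{p^k}-1,
\end{equation}
where $V$ is the unramified extension of the $p$-adic integers with residue field
$\FF_q$. The $A$ values of $q$ have product $p^{n_0}$. Until Section~6 we work
with one such ring $S$.

Put $\sO=S/(p)=\FF_q[[T]]$. An ideal $I$ of $S$ is {\em open} if its index
$|I|=[S:I]$ is finite. The {\em degree} $d(h)$ of $h\in S$ is the $T$-adic
valuation of its image in $\sO$, and $d(I)$ is the least degree of an element of
$I$. We write $I:h=\{x\in S: xh\in I\}$, so that
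\begin{equation}\label{colon}
|I|=|I+(h)|\cdot|I:h| .
\end{equation}

Random elements of compact groups are taken with respect to Haar measure. If
$\psi$ is a continuous homomorphism from a compact abelian group $H$ to a finite
group, then
\begin{equation}\label{lin}
\Pr(\psi(x)=y)\ \le\ \Pr(\psi(x)=0)\ =\ 1/\#\psi(H),
\end{equation}
and the right side does not decrease when $H$ is replaced by a closed subgroup.
We shall use this remark in the way that Lovett \cite{Lo} does for the bias of a
tensor.

The first theorem is a familiar way of building ideals one generator at a time.
For power series over a field it is the elementary modification of \cite{HJO}.

\begin{theo}\label{Tstep}
Let $\phi$ be either $p$ or a unit multiple of an Eisenstein polynomial, and let
$v$ be the valuation of the discrete valuation ring $S/(\phi)$, so that $v(T)=1$.
Let $I$ be an open ideal, and $v(I)$ the least value of $v$ on $I$. Then
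$(I:\phi)/I$ has order $q^{v(I)}$. The open ideals $I'$ with $I':\phi=I$ are the ideals
\[
I'=\phi I+(h),\qquad h\in I,\quad h\notin(\phi).
\]
For each $t\ge v(I)$ exactly $q^{v(I)}$ of them have $v(I')=t$, and for these
$|I'|=q^t|I|$.
\end{theo}

\pf The kernel and cokernel of multiplication by $\phi$ on $S/I$ have the same
order, which gives the first assertion. The $S/(\phi)$-module $I/\phi I$ has rank
one, and its torsion submodule is $\phi(I:\phi)/\phi I\cong(I:\phi)/I$. The
condition $I':\phi=I$ says that $I'/\phi I$ is a torsion-free submodule of
$I/\phi I$. Such a submodule with $v(I')=t$ is generated by a unique lift of
$T^t$. The index is given by \eqref{colon}. \eop

The {\em type} of an open ideal $I$ containing $p^a$ is the sequence
$t_1\le\dots\le t_a$, where $t_j=d(I:p^{a-j})$. By Theorem~\ref{Tstep} with
$\phi=p$, there are $q^{t_1+\dots+t_{a-1}}$ ideals of this type, each of index
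$q^{t_1+\dots+t_a}$. In particular $T^{a\,d(I)}\in I$.

\section{Descent}

For an open ideal $J$ let $N(J)$ be the number of ideals containing $J$, and let
\begin{equation}\label{M}
M(J)=\sum_{I\supseteq J}q^{d(I)}=\sum_{I'\supseteq J}[I':J+pI'] .
\end{equation}
The two sums agree because both count the pairs of ideals
$J\subseteq I\subseteq I'$ equipped with an isomorphism $I'/I\cong\sO/(T^\nu)$,
$\nu\ge0$. Such an object is specified either by $I$ and an element of $(I:p)/I$,
or by $I'$ and a homomorphism $I'/J\to\FF_q((T))/\sO$.

\begin{theo}\label{Tpeel}
Let $\omega\in S$ have degree $b$, $0<b<\infty$, and let $K$ be an ideal
containing $p^{a-1}$.

{\rm(i)} If $\phi$ is a unit multiple of an Eisenstein polynomial of degree $e$,
and $\phi\equiv p\pmod\omega$, then
\[
M(K+(\omega))\ \le\ N(pK+(\phi\omega))\ \le\ \bigl(a(b+e)+1\bigr)\,M(K+(\omega)).
\]

{\rm(ii)} If $h$ is a random element of $K$, then
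\[
M(pK+(\omega))=q^b\,\EE\,N(pK+(h,\omega)).
\]
\end{theo}

\pf (i) Put $J=K+(\omega)$, and let $v$ be the valuation of $S/(\phi)$. Since
$(\phi,\omega)=(p,\omega)=(p,T^b)$, we have $v(\omega)=b\le e=v(p)$.

Let $I\supseteq J$. Then $I+(\phi)=I+(p)$, so $v(I)=d(I)$, and
Theorem~\ref{Tstep} provides $q^{d(I)}$ ideals $I'=\phi I+(h)$ with $I':\phi=I$ and
$v(h)=v(I)$. Each contains $\phi\omega$. Since $I\subseteq(h,\phi)$, it also contains
$\omega I$, and therefore $pI$ and $pK$. This proves the lower bound.

For the upper bound let $I'\supseteq pK+(\phi\omega)$. If $p\omega\in I'$, then
$I':p\supseteq J$ and $d(I')\le b+e$. By Theorem~\ref{Tstep} there are at most
$(b+e+1)M(J)$ such ideals.

Suppose that $p\omega\notin I'$. Then $I':\omega=(\phi,T^\gamma)$ with
$e<\gamma\le ae$, and so $I'\subseteq(\phi,T^b)=(p,\omega)$. It follows that the
ideal $L=I'+(\omega)$ equals $pI+(\omega)$, where $I=L:p\supseteq J$. Fix $\gamma$
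and $I$, and put $U=\omega(\phi,T^\gamma)=I'\cap(\omega)$. Then $I'/U$ is the
kernel of a retraction
\[
L/U\longrightarrow(\omega)/U\cong S/(\phi,T^\gamma)
\]
that vanishes on $pK$. Two such retractions differ by a homomorphism defined on
$L/(pK+(\omega))$. This module is isomorphic to $I/J$, because $p$ is not a zero
divisor modulo $\omega$. A homomorphism $I/J\to S/(\phi,T^\gamma)$ takes its values
in the submodule killed by $\omega$, which is a cyclic $\sO$-module. There are thus
at most $[I:J+pI]$ choices for $I'$. Summing over $I$ and $\gamma$ gives at most
$(a-1)eM(J)$ ideals, by \eqref{M}.

(ii) Now put $J=pK+(\omega)$. Then $J:p=K+(\omega)$, so $h$ is uniformly
distributed in $(J:p)/J$, a group of order $q^b$. For $I\supseteq J$, comparison of
the kernel and cokernel of $p$ on $I/J$ gives
\[
[I:J+pI]=[I\cap(J:p):J]=q^b\Pr(h\in I).
\]
Sum over $I$ and use \eqref{M}. \eop

To iterate this we define {\em random ideals} $K_0\supset K_1\supset\cdots$ by
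\[
K_0=S,\qquad K_j=pK_{j-1}+(h_j),\qquad h_j\mbox{ a random element of }K_{j-1}.
\]
Almost surely $K_j$ is open and $K_j:p=K_{j-1}$. If $K$ is an open ideal
containing $p^j$, then $K_j=K$ exactly when $K_{j-1}=K:p$ and $h_j$ is a generator
of $K/pK_{j-1}\cong\sO$. Also the increments $d(K_j)-d(K_{j-1})$ are independent,
and each is at least $t$ with probability $q^{-t}$. Hence
\begin{equation}\label{law}
\Pr(K_j=K)=\frac{(1-1/q)^j}{|K|},\qquad \Pr(d(K_j)\ge t)\le(t+1)^jq^{-t}.
\end{equation}

Call $f_0,\dots,f_r\in S$ a {\em tower} if their degrees $b_j=d(f_j)$ are finite
and positive, and $(f_{j-1})=(\phi_jf_j)$ for $1\le j\le r$, where $\phi_j$ is a
unit multiple of an Eisenstein polynomial and $\phi_j\equiv p\pmod{f_j}$. The
sequence $\omega_k,\omega_{k-1},\dots,\omega_0$ is a tower, the $\phi_j$ being
cyclotomic polynomials in $1+T$.

\begin{theo}\label{Tdesc}
If $f_0,\dots,f_r$ is a tower and $2r\le a$, then
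\[
1\ \le\ \frac{N((p^a,f_0))}{q^{b_1+\dots+b_r}\ \EE\,N(p^{a-2r}K_r+(f_r))}\ \le\ (ab_0+1)^r .
\]
\end{theo}

\pf For $j=0,\dots,r-1$ apply Theorem~\ref{Tpeel} with $\omega=f_{j+1}$, taking
$K=p^{a-2j-1}K_j$ in (i) and then $K=p^{a-2j-2}K_j$ in (ii). \eop

From now on $B\ge1$ is an integer parameter, and $F\ll G$ means $F\le CB^CG$ for a
constant $C$ depending only on $a$ (or $m$). In particular $C$ is independent of
$q$. The next estimate will dispose of the small odd values of $a$.

\begin{theo}\label{Todd}
$\displaystyle\sum_{d(I)\le B}q^{d(I)}\Pr(K_3\subseteq I)\ll1$.
\end{theo}

\pf We count the pairs $K\subseteq I$ of open ideals containing $p^3$, of given
types $(\lambda_j)$ and $(\mu_j)$, by building them in three steps from the pair
$S\subseteq S$. A step leads from $K'\subseteq I'$ to $pK'+(h)\subseteq pI'+(g)$,
where $h\in K'$, $g\in I'$, $h\equiv T^\lambda$ and $g\equiv T^\mu\pmod p$. The
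inclusion means that $h-T^{\lambda-\mu}g\in pI'$. If $(h,g)$ is one solution, the
others are $(h+px,g+py)$ with $(x,y)$ in the kernel of
\[
(K':p)/K'\times(I':p)/I'\longrightarrow(I':p)/I',\qquad (x,y)\mapsto x-T^{\lambda-\mu}y .
\]
The order of the kernel is $q^{d(K')}$ times that of the cokernel. In the first
two steps $K':p=S$, and the map is onto. In the third, $(I':p)/(K':p)$ is a cyclic
$\sO$-module, so the cokernel has order at most $q^{\lambda_3-\mu_3}$. There are
therefore at most $q^{\lambda_1+\lambda_2+\lambda_3-\mu_3}=|K|q^{-d(I)}$ pairs, and
by \eqref{law} they contribute at most 1 to the sum.

There are $O(B^6)$ pairs of types with $\lambda_3<3B$. The remaining ones
contribute at most $(B+1)^3q^{3B}\Pr(d(K_3)\ge3B)\ll1$. \eop

\section{Paths}

When $a=2m$ the expectation in Theorem~\ref{Tdesc} is controlled by
\[
Z_m(B)=\sum_{d(I)\le B}\Pr(K_m\subseteq I).
\]
We compare this with a more explicit quantity. Take vertices $0,1,\dots,2m+1$,
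and an edge $(i,j)$ whenever $j\ge i+2$. Label the edges with independent random
elements $a_{ij}$ of $S$, and put
\begin{equation}\label{c}
c=\sum p^{m-\ell}a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{\ell-1}i_\ell},\qquad
\rho_m(B)=q^{(m-1)B}\Pr\bigl(c\in(p^{m-1},T^B)\bigr),
\end{equation}
the sum being over all paths $0=i_0<\dots<i_\ell=2m+1$. For any $i\le 2m$, each path uses
exactly one edge $(i',j')$ with $i'\le i<j'$, so $c$ is a linear form in the labels
of those edges. By \eqref{lin}, {\em deleting edges cannot decrease the probability
in \eqref{c}}. Linearity also shows that
\begin{equation}\label{big}
\rho_m(B)\ge|\fb|\Pr(c\in\fb)\qquad\mbox{for every ideal }\fb\supseteq(p^{m-1},T^B).
\end{equation}
Indeed, once the labels other than the $a_{0j}$ are fixed, $c$ is a random element
of some ideal $\sG$, and then $|\fb|\Pr(c\in\fb)=|\fb+\sG|$.

\begin{theo}\label{Tpath}
For each $m\ge1$ there is a constant $C_m$ such that
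\[
Z_m(B/m)\ll\rho_m(B)\ll Z_m(C_mB).
\]
\end{theo}

\pf We average $N((p^{2m},f))$ over $f$ in two ways.

Let $d_1,\dots,d_{2m+1}$ be nonnegative integers with sum $b_0$. Add {\em short}
edges $(j-1,j)$ with labels $a_{j-1,j}=T^{d_j}$, and define
\[
H_0=1,\quad H_j=\sum_{i<j}p^{j-i-1}a_{ij}H_i,\qquad I_0=S,\quad I_j=pI_{j-1}+(H_j).
\]
(These are Hilbert--Burch coordinates, as in \cite{CV}.) Then $H=H_{2m+1}$ is a sum
over paths, which becomes $p^{m+1}c$ when the short edges are deleted. For $j\ge2$,
$H_j$ is the sum of $T^{d_j}H_{j-1}$ and a random element of
$pI_{j-2}=I_{j-1}\cap(p)$. Hence $I=I_{2m}$ is uniformly distributed among the ideals
of type $(d_1,d_1+d_2,\dots)$, and $H$ is uniformly distributed in
$I\cap(T^{b_0}+pS)$. There are $|I:p|$ ideals of this type. If the coset
$T^{b_0}+pS$ is given measure 1, each of them meets it in a set of measure
$1/|I:p|$. So for a measurable subset $\Omega$ of the coset,
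\begin{equation}\label{avg}
\int_\Omega N((p^{2m},f))\,df=\sum_{d_1+\dots+d_{2m+1}=b_0}\Pr(H\in\Omega).
\end{equation}

Given integers $b_0,\dots,b_m$ with $b_{j-1}\ge3b_j$ and $b_m\ge B$, let $\Omega$
consist of the $f\in(p^{2m},T^B)$ such that
\[
f\equiv T^{b_0}+u_1pT^{b_1}+\dots+u_mp^mT^{b_m}\pmod{p^{m+1}}
\]
for some units $u_j$. Its measure is $(1-1/q)^mq^{-b_1-\dots-b_m-(m-1)B}$. The
Newton polygon of such an $f$ has vertices $(b_j,j)$, $0\le j\le m$. Thus
$f=E_1\cdots E_mf_m$, where $E_j$ is an Eisenstein polynomial of degree
$e_j=b_{j-1}-b_j\ge2b_j$. Put $f_j=E_{j+1}\cdots E_mf_m$. Then
$T^{e_j}\in(p^2,f_j)$, so $E_j$ is congruent modulo $f_j$ to a unit multiple of $p$,
and $f_0,\dots,f_m$ is a tower. Modulo $T^B$, $f$ is a unit multiple of $p^mf_m$, so
$f_m\in(p^m,T^B)$. Therefore $f_m$ lies in every ideal $I$ with $p^m\in I$ and
$d(I)\le B/m$. Theorem~\ref{Tdesc} now gives
\begin{equation}\label{sand}
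2^{-m}Z_m(B/m)\ \le\ q^{(m-1)B}\int_\Omega N((p^{2m},f))\,df\ \le\ (2mb_0+1)^mZ_m(b_m).
\end{equation}

To prove the first inequality of the theorem, take $b_j=3^{m-j}B$. Delete the short
edges one at a time, using \eqref{lin} as before. This shows that each term of
\eqref{avg} is at most $\Pr(p^{m+1}c\in(p^{2m},T^B))=q^{-(m-1)B}\rho_m(B)$. The number
of terms is $\ll1$.

For the second, put $\Lambda=m+8$ and take
\[
d_{2i-1}=d_{2i}=\Lambda^{m+2-i}B\quad(1\le i\le m),\qquad d_{2m+1}=\Lambda B.
\]
Then $H\equiv p^{m+1}c\pmod{T^B}$. The event $c\in(p^{m-1},T^B)$ depends only on
the labels modulo $T^B$. Conditionally on it, the degrees $\xi_i=d(a_{2i-2,2i})$,
$1\le i\le m$, are all at most $B$ with probability at least $2^{-m}$. Suppose that
both events occur, and put
\[
\beta_j=d_{2j+1}+\dots+d_{2m+1},\qquad b_j=\beta_j+\xi_1+\dots+\xi_j\le5\Lambda^{m+1-j}B .
\]
Note that $\beta_{j-1}\ge3b_j$. A path that carries the factor $p^j$ in $H$ omits at
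most $2j$ short edges. For $j\le m$ the sum of these paths therefore has the form
\[
p^jT^{\beta_j}\bigl(a_{02}a_{24}\cdots a_{2j-2,2j}+T^{\Lambda B}z\bigr)
=u\,p^jT^{b_j}+p^{j+1}T^{\beta_j}z',
\]
with $z,z'\in S$ and $u$ a unit. For $j<m$ the last term can be absorbed in the unit
$u_{j+1}$. So $H$ lies in one of at most $(B+1)^m$ sets $\Omega$, and \eqref{avg} and
\eqref{sand} give the result with $C_m=5\Lambda$. \eop

\begin{theo}\label{Tsix}
$Z_6(B)\ll1$.
\end{theo}

\pf By Theorem~\ref{Tpath} it is enough to show that $\rho_6(B)\ll1$. Keep only the
edges
\[
(0,2),\ (2,4),\ (0,4),\ (0,3),\ (3,5),\ (0,5),\ (4,6),\ (0,6),
\]
their mirror images under $i\mapsto13-i$, and the fifteen edges from $\{0,4,5,6\}$ to
$\{7,8,9,13\}$. Put
\[
u=a_{02}a_{24}+pa_{04},\quad \tilde u=a_{03}a_{35}+pa_{05},\quad
w=a_{46}u+p^2a_{06},\quad \sA=(u,\tilde u,p^2,T^B),
\]
and mark the mirror images of these with primes. The coefficients in $c$ of the
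last fifteen labels generate, together with $T^B$, the ideal
\[
\sG=p\sA\sA'+w\sA'+w'\sA+(T^B),
\]
which contains $p^5$. Hence $\rho_6(B)\le\EE|\sG|$.

Modulo $T^B$, each of $u,\tilde u,u',\tilde u'$ has density at most $B+1$. Therefore
\begin{equation}\label{AA}
\rho_6(B)\ll\sum_{\sA,\sA'}|\sA|^{-2}|\sA'|^{-2}\,\EE|\sG| ,
\end{equation}
where $\sA$ and $\sA'$ run through the ideals containing $(p^2,T^B)$, and $u$ and
$u'$ are now random elements of $\sA$ and $\sA'$. We may write
\[
\sA=(g,pT^s,p^2),\qquad g=T^t+px,\qquad \sA_1=\sA:p=(p,T^s),\qquad 0\le s\le t\le B .
\]
Here $|\sA|=q^{s+t}$, and a sum over the $q^s$ ideals of type $(s,t)$ is $q^s$ times
an average over $x\in S$. So \eqref{AA} reduces the theorem to the estimate
\begin{equation}\label{goal}
\EE|\sG|\ll q^{s+s'+2t+2t'}
\end{equation}
for fixed $s,t,s',t'$, where the expectation is also over $x$ and $x'$.

The index $|\sG|$ is the number of characters of $S/(p^5,T^B)$ that are trivial on
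$\sG$. With the other variables fixed, the condition that a given character be
trivial on $w\sA'+w'\sA$ is linear in $u$, $u'$, $a_{06}$ and $a_{7,13}$. By
\eqref{lin} we may restrict $u$ to $(g)$, $u'$ to $(g')$, and $a_{7,13}$ to 0. Then
\[
w=\alpha g+\beta p^2,\qquad w'=\alpha'g',
\]
where $\beta$ is random, and $\alpha$ and $\alpha'$ are each products of two random
elements. Write $[z]=\min(d(z),B)$. We have $\EE q^{[z]}\ll1$ for each of the
independent elements $z=\alpha,\alpha',\beta,x$.

Now put
\[
\sH=\sG:p\supseteq\sA\sA'+w\sA'_1+w'\sA_1,\qquad
\sJ=(\sH+(g')):p\supseteq\sA\sA_1'+(g',w).
\]
By \eqref{colon}, $|\sG|$ is the product of the following five indices:
\[
\begin{array}{lcll}
|\sG+(p)|&\le&q^{[\alpha]+t+t'},&\mbox{since }wg'\in\sG;\\[3pt]
|\sH:g'|&\le&q^{s+[\alpha']+[x]},&\mbox{since }\sH:g'\supseteq\sA+\alpha'\sA_1;\\[3pt]
|\sH+(g',p)|&\le&q^{t'};&\\[3pt]
|\sJ:g|&\le&q^{s'},&\mbox{since }\sJ:g\supseteq\sA'_1;\\[3pt]
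|\sJ+(g)|&\le&q^{[\beta]}\,|(g,g',p^2,T^B)|,&\mbox{since }\beta p^2,\ p^3\in\sJ+(g).
\end{array}
\]
For the second line, note that the $\sO$-module $\sA_1/(\sA+\alpha'\sA_1)$ is
generated by $T^s$ and $p$. The first generator is killed by $\alpha'$, and the
second is killed by $x$ modulo the first.

Finally let $r=\min(t,t')$. The ideal $(g,g')$ has degree $r$ and contains $pz$, where
$z=T^{t'-r}x-T^{t-r}x'$. So $|(g,g',p^2,T^B)|\le q^{r+[z]}$. For fixed $x$ we have
$\Pr(d(z)\ge j)\le q^{t-r-j}$, and the average of $q^{r+[z]}$ over $x'$ is at most
$(B+1)q^t$. Multiplying the five bounds and averaging gives \eqref{goal}. \eop

\section{The exceptional moduli}

Let $N(a,k)$ be the number of ideals in the ring \eqref{block}, and put
$D=D_a(p^k)$. In this section $k>m$. Theorem~\ref{Tdesc}, followed in the odd case
by Theorem~\ref{Tpeel}(i), gives
\begin{equation}\label{low}
N(2m,k)\ge q^D\,\EE\,N(K_m+(\omega_{k-m})),\qquad
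N(2m+1,k)\ge q^D\,\EE\,M(K_m+(\omega_{k-m-1})).
\end{equation}
We give three constructions that make these expectations exponentially large.

The first two use the ideal $\fa=(p,\tau)$, where $\tau=T^{p^r}$. Their choice was
guided by Iarrobino's description \cite{Ia} of the ideals with a given Hilbert
function. Put $Q=|\fa|=q^{p^r}$. The module $\fa^i/\fa^{i+1}$ is free over $S/\fa$ on the
monomials of degree $i$ in $p$ and $\tau$. Since $\fa$ contains $\omega_r$ and each
quotient $\omega_{j+1}/\omega_j$ with $j\ge r$, we have $\omega_{r+i-1}\in\fa^i$ for $i\ge1$.

The probability that $K_1\subseteq\fa$ is $Q^{-1}$. Moreover
\begin{equation}\label{two}
\Pr(K_{j+2}\subseteq\fa^{i+1}\mid K_j\subseteq\fa^i)\ge Q^{-1},
\end{equation}
because the image of $K_{j+1}$ in $\fa^i/\fa^{i+1}$ is then generated by $h_{j+1}$,
and all that is needed is that $h_{j+2}$ should have image zero. Below, the $u_i$ run
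through a set of representatives for $S/\fa$.

\begin{exam}\label{E9}
{\bf Odd $a\ge9$.}
\rm Let $m\ge4$ and $r=k-m-3\ge0$. The $Q^2$ ideals
\[
I=(\tau^2+u_1p^2,\ p\tau+u_2p^2)+\fa^3
\]
are distinct. Each contains $\omega_{k-m-1}$, has index $Q$ in $\fa^2$, and satisfies
$q^{d(I)}=Q^2$. By \eqref{two}, $K_3\subseteq\fa^2$ with probability at least $Q^{-2}$.
In that case $pK_3\subseteq I$, and $h_4\in I$ with probability at least $Q^{-1}$. Thus
$\Pr(K_m\subseteq I)\ge Q^{-3}$, and \eqref{low} gives
\[
N(2m+1,k)\ge q^D\,Q^{2+2-3}=q^{D+p^{k-m-3}} .
\]
\end{exam}

\begin{exam}\label{E16}
{\bf Even $a\ge16$.}
\rm Let $m\ge8$ and $r=k-m-4\ge0$. Consider $I=(g,g')+\fa^5$, where
\[
g=\tau^3+u_1p\tau^2+u_2p^2\tau+u_3p^3+u_4p^3\tau+u_5p^4,\qquad
g'=p^2\tau^2+u_6p^3\tau+u_7p^4 .
\]
The image of $I$ in $\fa^3/\fa^4$ determines $u_1,u_2,u_3$. The image of $I\cap\fa^4$ in
$\fa^4/\fa^5$ is spanned by $\tau g$, $pg$ and $g'$, and so is a complement to the span of
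$p^3\tau$ and $p^4$. Hence $I$ also determines $u_4,\dots,u_7$. This gives $Q^7$ ideals
containing $\fa^5$, and therefore $\omega_{k-m}$.

Since $[\fa:\fa^2]=Q^2$, we have $K_2\subseteq\fa^2$ with probability at least $Q^{-3}$.
Three applications of \eqref{two} give $\Pr(K_8\subseteq\fa^5)\ge Q^{-6}$. By \eqref{low},
\[
N(2m,k)\ge q^D\,Q^{7-6}=q^{D+p^{k-m-4}} .
\]
\end{exam}

\begin{exam}\label{E14}
{\bf The case $a=14$.}
\rm We shall show that
\begin{equation}\label{r7}
\rho_7(528s)\ge\epsilon q^s\qquad(s=1,2,\dots)
\end{equation}
for an absolute constant $\epsilon>0$. The use of weights here is borrowed from the
study of log canonical thresholds by jets \cite{Mu}.

The vertices 1 and 14 lie on no path. To the others assign the numbers
\[
\begin{array}{c|rrrrrrrrrrrrrr}
i&0&2&3&4&5&6&7&8&9&10&11&12&13&15\\ \hline
x_i&0&-5&-2&3&6&9&12&15&18&21&24&29&32&27
\end{array}
\]
and put $w_{ij}=10-x_j+x_i$. This is positive on the 25 edges
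\[
(0,i)\ \ (2\le i\le6),\quad (i,i+2)\ \ (2\le i\le11),\quad
(i,i+3)\ \ (4\le i\le8),\quad (i,15)\ \ (9\le i\le13),
\]
where its values add up to 115, and it is negative on all other edges. It is at most 7
except on $(0,2)$, $(0,3)$, $(12,15)$ and $(13,15)$. On these four edges we may take the
labels to be random power series with Teichm\"uller coefficients, without changing the
distribution of $c$. Indeed, adding $pz$ to $a_{0i}$ has the same effect on $c$ as adding
$za_{ij}$ to each $a_{0j}$ with $j\ge i+2$, and likewise at the other end.

Give $T$ weight 1 and $p$ weight $120s$. Let $\fb$ be generated by the monomials in $p$
and $T$ of weight at least $528s$, together with $p^iT^{(520-120i)s}$ for $0\le i\le3$. Then
\[
|\fb|=q^{(520+400+280+160+48)s}=q^{1408s}.
\]
Require that $d(a_{ij})\ge12sw_{ij}$ on the positive edges, and that
$d(a_{ij})\ge12sw_{ij}+4s$ on the three {\em special} edges $(0,6)$, $(6,9)$, $(9,15)$. This
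has probability $q^{-1392s}$. Split each of these labels into a multiple of the required
power of $T$ and a multiple of $p$. The latter is zero on the four edges above.

The $w_{ij}$ along a path with $\ell$ edges add up to $10\ell-27$, so every term of $c$ has
weight at least $516s$. A term that involves a negative edge, or one of the multiples of
$p$ just split off, has weight at least $528s$ and lies in $\fb$. The same holds for the path
$0,6,9,15$, which is the only path of positive edges with $\ell\le3$. Every other path of
positive edges through a special edge has an additional factor $T^{4s}$, and also lies in $\fb$.

On the remaining 22 edges let $\hat a_{ij}\in\sO$ be the image of $a_{ij}$ divided by
$T^{12sw_{ij}}$. Let $F(y)\in\sO[y]$ be the sum of $y^{\ell-4}\prod\hat a_{ij}$ over the paths
made of these edges. We have shown that $c\in\fb$ if $F\equiv0\pmod{T^{4s}}$. Each of these
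paths meets each of $\{4,5\}$, $\{7,8\}$ and $\{10,11\}$ exactly once. So $F$ is the cubic
$uPP'u'$, where
\[
u=\bigl(\hat a_{04}+\hat a_{02}\hat a_{24}y,\ \ \hat a_{05}+\hat a_{03}\hat a_{35}y\bigr),\qquad
u'=\begin{pmatrix}\hat a_{10,15}+\hat a_{10,12}\hat a_{12,15}y\\
\hat a_{11,15}+\hat a_{11,13}\hat a_{13,15}y\end{pmatrix},
\]
\[
P=\begin{pmatrix}\hat a_{47}&\hat a_{46}\hat a_{68}y\\ \hat a_{57}&\hat a_{58}\end{pmatrix},\qquad
P'=\begin{pmatrix}\hat a_{7,10}&\hat a_{79}\hat a_{9,11}y\\ \hat a_{8,10}&\hat a_{8,11}\end{pmatrix}.
\]
With probability at least $2^{-6}$ the first factor in each of the six products is a unit.
Conditionally on this, the sixteen coefficients of $u,P,P',u'$ are independent random
elements of $\sO$.

For $\lambda\in\sO$ put $\fn=(y-\lambda,T^s)\subseteq\sO[y]$. With probability at least
$2^{-6}q^{-2s}$, the off-diagonal coefficients of $P$ and $P'$ are units and both determinants
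lie in $\fn$. These events are disjoint for the $q^s$ classes of $\lambda$ modulo $T^s$.
Suppose that one of them occurs. The ring $R=\sO[y]/\fn^2$ has order $q^{3s}$. The cokernel of
$P$ on $R^2$ is $R/(\det P)$, of order $q^{2s}$, so its image has order $q^{4s}$. The same is
true of $P'$. By \eqref{lin}, the entries of $uP$ and $P'u'$ all lie in $\fn^2$ with
probability at least $q^{-8s}$, and then $F\in\fn^4$. The cubics in $\fn^4$ are the
combinations of $T^{(4-i)s}(y-\lambda)^i$, $0\le i\le3$, and they fall into $q^{6s}$ classes
modulo $T^{4s}$. Since $F$ is linear in $u$, \eqref{lin} shows that
$F\equiv0\pmod{T^{4s}}$ with conditional probability at least $q^{-6s}$. Altogether
\[
\Pr(c\in\fb)\ge2^{-12}q^{(-1392+1-2-8-6)s}=2^{-12}q^{-1407s},
\]
and \eqref{r7} follows from \eqref{big}.

For $k\ge13$ the binomial theorem gives $\omega_{k-7}\in(p^7,T^{p^{k-13}})$. So
$\omega_{k-7}$ lies in every ideal $I$ with $p^7\in I$ and $d(I)\le p^{k-13}/7$, and
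\eqref{low} gives $N(14,k)\ge q^DZ_7(p^{k-13}/7)$. Apply Theorem~\ref{Tpath} and \eqref{r7},
taking for $s$ the integer part of a small constant times $p^k$. We conclude that there are
$\eta>0$ and $k_0$, depending only on $p$, such that
\[
N(14,k)\ge q^{D+\eta p^k}\qquad(k\ge k_0).
\]
\end{exam}

\section{The number of cyclic codes}

We return to length $n=p^kn_0$. The implied constants in this section depend only on $p$
and $a$. There are at most $2\sqrt{n_0}$ monic irreducible polynomials over $\FF_p$ of degree
at most $\frac12\log_pn_0$. Hence $A=O(n_0/\log2n_0)$, and so $A(k+1)=O(n/\log n)$ for $n\ge2$.

\begin{theo}\label{Tall}
Let $p$ be any prime, let $a\ge1$, and put $m=\lfloor a/2\rfloor$.

{\rm(i)} If $a\le8$, $a=10$ or $a=12$, then for all $n$
\[
\log_p\sN_a(n)=D_a(n)+O\bigl(A(k+1)\bigr).
\]

{\rm(ii)} For every other $a$ there are $\eta>0$ and $k_0$ such that
\[
\log_p\sN_a(n)\ge D_a(n)+\eta n\qquad\mbox{whenever }p^{k_0}\mid n .
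\]
For $a\ne14$ one may take $\eta=p^{-k_0}$, with $k_0=m+3$ if $a$ is odd and $k_0=m+4$ if $a$
is even.

{\rm(iii)} For all $a$ and $n$,
\[
D_a(n)\ \le\ \log_p\sN_a(n)\ \le\ D_a(n)+\sum_{j=m+2}^k\frac n{p^j}+O\bigl(A(k+1)\bigr).
\]
\end{theo}

\pf The number $\sN_a(n)$ is the product of the numbers $N(a,k)$ for the $A$ rings
\eqref{block}, and the values of $q$ have product $p^{n_0}$. So it is enough to estimate
$N(a,k)$. Part (ii) is contained in Examples~\ref{E9}--\ref{E14}.

Take $B=p^k$ and $D=D_a(p^k)$, and apply Theorem~\ref{Tdesc} with $f_j=\omega_{k-j}$ and
$r=\min(k,m)$. The expectation is at least 1, so $N(a,k)\ge q^D$. If $k\le m$ it is at most
$a+1$, because $S/(\omega_0)=V$, and both (i) and (iii) follow. Suppose then that $k>m$, so that
\[
N(a,k)\ll q^D\,\EE\,N(p^{a-2m}K_m+(\omega_{k-m})).
\]
If $a\le12$ is even, then $K_m\supseteq K_6$, and the expectation is at most $Z_6(B)\ll1$ by
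Theorem~\ref{Tsix}. If $a\le7$ is odd, every ideal $I'$ that is counted has
$I':p\supseteq K_3$ and $d(I')\le B$. By Theorem~\ref{Tstep} the expectation is at most $B+1$
times the sum in Theorem~\ref{Todd}. This proves (i).

For (iii), observe that $q^{d(I)}\Pr(K_m\subseteq I)\ll1$ when $d(I)\le B$, by \eqref{law}.
Using Theorem~\ref{Tpeel}(i) once more we obtain
\[
N(a,k)\le N(2m+1,k)\ll q^D\,\EE\,M(K_m+(\omega_{k-m-1}))\ll q^DN(m,k-m-1).
\]
Together with the case $k\le m$, this shows by induction on $a$, starting from $N(0,k)=1$, that
$N(a,k)\ll q^{1+p+\dots+p^{k-1}}$ for all $a$ and $k$. Inserting that bound for
$N(m,k-m-1)$ gives (iii). \eop

\begin{theo}\label{Tprin}
For every prime $p$, every $a\ge1$ and all $n$,
\[
\log_p\sP_a(n)=D_a(n)+O\bigl(A(k+1)\bigr).
\]
\end{theo}

\pf Again it is enough to consider the ring \eqref{block}, with $B=p^k$ and $D=D_a(p^k)$.
For $k\ge1$ put $\omega=\omega_{k-1}$, $\phi=\omega_k/\omega$, $b=p^{k-1}$ and $e=p^k-b\ge b$, and
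let $v$ be the valuation of $S/(\phi)$.

For the lower bound we count the principal ideals of $S/(\omega_k)$ that contain $p^a$. This
ring consists of the pairs in $S/(\phi)\times S/(\omega)$ whose components have the same image
in $S/(p,T^b)$. Suppose $a\ge2$. If $u$ is a unit of $S/(\phi)$ and $x$ divides $p^{a-2}$ in
$S/(\omega)$, then the pair $(uT^b,px)$ divides $p^a$ in $S/(\omega_k)$, since $ae-b\ge b$. The
ideal it generates determines $(x)$. For fixed $x$ it also determines $u$ modulo $T^b$. So the
count for $(a,k)$ is at least $(1-1/q)q^b$ times the count for $(a-2,k-1)$, and by induction it
is at least $2^{-m}q^D$.

For the upper bound we use the average size of the kernel of a multiplication map (compare
\cite{Ro}). For independent random $h,h'\in S$ put
\[
\kappa(a,k)=\EE\,|(p^a,\omega_k,h)|=q^{ap^k}\Pr\bigl(hh'\in(p^a,\omega_k)\bigr).
\]
The generators of a nonzero principal ideal of \eqref{block} form a proportion $1-1/q$ of its
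elements, so each such ideal contributes $1-1/q$ to $\kappa(a,k)$, and the zero ideal
contributes 1. Thus we must show that $\kappa(a,k)\ll q^D$. This is clear for $k=0$, and
follows from the proof of Theorem~\ref{Tall}(i) for $a\le2$. It remains to prove that
\begin{equation}\label{kap}
\kappa(a,k)\ll q^b\kappa(a-2,k-1)\qquad(a\ge3,\ k\ge1).
\end{equation}

First consider the pairs $h,h'$ with $v(h)\le ae-b$. We have $p^{a-1}(p-\phi)=\omega z$ with
$v(z)=ae-b$. So $z\in(h,\phi)$ and $\omega z\in(h,\omega_k)$. Hence the ideal
$I=(p^a,\omega_k,h)$ contains $p^{a-1}\phi$, and \eqref{colon} gives
$|I|\le q^{v(h)}|(p^{a-1},\omega,h)|$. The contribution of these pairs is therefore at most
\[
\sum_{j=0}^{ae-b}\ \EE_{h\in(\phi,T^j)}\,|(p^{a-1},\omega,h)| .
\]
Each term is $q^{(a-1)b}\Pr(hh'\in(p^{a-1},\omega))$, and $(\phi,T^j)$ contains $p$ modulo
$\omega$. By \eqref{lin} each term is at most
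$\EE_{h\in S}|(p^{a-1},\omega,ph)|=q^b\kappa(a-2,k-1)$. By symmetry the same bound applies to the
pairs with $v(h')\le ae-b$.

In the remaining pairs both $h$ and $h'$ lie in $(\phi,T^{ae-b})$. This ideal has index
$q^{ae-b}$, and its image modulo $\omega$ is $(p)$. These pairs contribute at most
\[
q^{a(e+b)}\,q^{-2(ae-b)}\,q^{-(a-2)b}\,\kappa(a-2,k-1)=q^{4b-ae}\,\kappa(a-2,k-1).
\]
Since $ae\ge3b$, this proves \eqref{kap}. \eop

\noindent{\bf Corollary.} {\em If $a\le8$, $a=10$ or $a=12$, the proportion of cyclic codes of
length $n$ over $\ZZ_{p^a}$ that are principal is at least $p^{-O(n/\log n)}$, and at least
$n^{-O(1)}$ when $n$ is a power of $p$. For every other $a$ it tends to zero exponentially as
$n\to\infty$ through the multiples of $p^{k_0}$.}

\medskip
Table~1 illustrates Theorem~\ref{Tall} for $p=2$. The main question left open is the exact rate
for the exceptional moduli. The first of these is $\ZZ_{p^9}$, where we have shown that the excess
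over $p^{-1}+\dots+p^{-4}$ lies between $p^{-7}$ and $p^{-5}/(p-1)$.

\begin{table}[htb]
\caption{Limit points of $n^{-1}\log_2\sN_a(n)$ for $n=2^k$, $k\to\infty$. Where an interval is
shown, all limit points lie in it.}
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
a&2,3&4,5&6,7&8&9&10&11&12\\ \hline
\mbox{rate}&\frac12&\frac34&\frac78&\frac{15}{16}&
\bigl[\frac{121}{128},\frac{124}{128}\bigr]&\frac{31}{32}&
\bigl[\frac{249}{256},\frac{252}{256}\bigr]&\frac{63}{64}
\end{array}
\]
\end{table}

\end{document}
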